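\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
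\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfm}{\mathsf m}

\title{Twisted periods and the minimal syzygies of first jet schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Critical schemes, jet schemes, syzygies, polynomial twisted periods, Dunkl operators, logarithmic vector fields, reflection groups}

\begin{document}

\begin{abstract}
We determine all minimal invariant syzygies of jet degree at most one among the first jet equations of a polynomial twisted period and, more generally, of a Dunkl potential on any simple Lie algebra. They form an explicit quotient of a finite local algebra, which in types ADE is the Milnor algebra of the Kleinian singularity. This answers two questions of Kang. For an arbitrary invariant polynomial with nilpotent critical locus, the invariant Betti numbers obey a lexicographic upper bound. The bound is attained exactly by the Dunkl potentials, and at most two Betti numbers decide whether it is attained. In types ADE, for degree $p+1$ with $p$ coprime to the Coxeter number, the critical scheme is therefore fixed by numerical data alone, and we list the cases in which one Betti number suffices. For the same schemes we find all minimal syzygies of jet degree at most one below the Koszul degree, in every representation.
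\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Many Jacobian ideals can have the same radical. One way to tell them apart is to pass to the first jet scheme, whose equations involve the Hessian, and to look at the identities among those equations. Kang \cite{Kang} showed that on $\mathfrak{sl}_N$ and $\mathfrak{so}_{2N}$ one such identity selects a polynomial twisted period. She computed the minimal invariant syzygies in the degree of that identity, and found that in type D their number does not determine the scheme. Here we compute the minimal invariant syzygies in all intrinsic degrees, on every simple Lie algebra, and show that counting them does recover the twisted period.

Let $\fg$ be a complex simple Lie algebra of rank $r\ge2$, with adjoint group $G$, Cartan subalgebra $\fh$, Weyl group $W$, roots $\Phi$, Coxeter number $h$, and exponents $1=e_1\le\dots\le e_r=h-1$. By a \emph{potential} we mean a homogeneous invariant polynomial $P$ on $\fg$, of degree $p+1\ge3$, all of whose critical points are nilpotent. Its Jacobian ring is $R_P=\C[\fg]/I_P$. The first jet ring $J_1(R_P)$ is the quotient of $S_1=\C[\fg\oplus\fg]$ by the components of
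\begin{equation*}
F_0=\nabla P(M),\qquad F_1=H_P(M)Y,\qquad \deg M=(1,0),\quad \deg Y=(1,1),
\end{equation*}
where $H_P$ is the Hessian. The two degrees are the intrinsic degree and the jet degree. We write
\begin{equation*}
\Syz_{(a,b)}(P)=\Tor_2^{S_1}\big(J_1(R_P),\C\big)_{(a,b)},\qquad \sfb_e(P)=\dim\Syz_{(p+e,1)}(P)^G
\end{equation*}
for the space of minimal syzygies and for the invariant Betti numbers in jet degree one.

Put $f=P|_\fh$ and $g=\nabla f$. We call $P$ a \emph{Dunkl potential} if
\begin{equation}\label{eq:dunkl}
H_f(x)=\sum_{\beta\in\Phi^+}\kappa_\beta\,\frac{\beta(g(x))}{\beta(x)}\,\beta\otimes\beta
\end{equation}
for some constants $\kappa_\beta$ depending only on the length of $\beta$. This says that the components of $g$ are singular polynomials for the Dunkl operators at some multiplicity. If $\fg$ is simply laced, equation \eqref{eq:dunkl} is the twisted period equation. If moreover $\gcd(p,h)=1$, there is exactly one Dunkl potential $P_p$ of degree $p+1$ up to scale. In types A and D it is the coefficient of $s^{p+1}$ in $\det(1-sM)^{p/h}$.

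Our answer is expressed through a small commutative algebra. Let $A=\C[\fg]^G$, with homogeneous maximal ideal $A_+$, and let $\cM=A_+/A_+^2$. For invariants $Q,Q'$ of degrees $q+1,q'+1$, set
\begin{equation}\label{eq:product}
\deg\,[Q]=q-1,\qquad [Q]\,[Q']=\frac1{q+q'}\,\big[\ip{\nabla Q}{\nabla Q'}\big].
\end{equation}
This makes $\cM$ a graded local algebra of dimension $r$, whose maximal ideal we denote by $\cM_+$. Presentations are given in Table~\ref{tab:M}. In types ADE they are those of the Milnor algebras of the Kleinian singularities. Define
\begin{equation*}
\sfm_e(P)=\dim\big(\cM/[P]\cM_+\big)_{e-1}.
\end{equation*}
The class $[P]$ is nonzero exactly when $p$ is an exponent (Section~\ref{sec:M}). Hence $\sfm_e$ depends only on $\fg$ and $p$, except for $D_{2k}$ with $p=2k-1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llcc}
\toprule
Type & $\cM$ & $\deg\sigma,\ \deg\tau$ & $\mathsf E(\fg)$\\\midrule
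$A_r$ & $\C[\sigma]/(\sigma^r)$ & $1$ & $\{2\}$\\
$B_r,\ C_r$ & $\C[\sigma]/(\sigma^r)$ & $2$ & $\{3\}$\\
$D_r$ & $\C[\sigma,\tau]/(\sigma\tau,\ \tau^2-\sigma^{r-2})$ & $2,\ r-2$ & $\{3,r-1\}$\\
$E_6$ & $\C[\sigma,\tau]/(\sigma^3,\ \tau^2)$ & $3,\ 4$ & $\{4,5\}$\\
$E_7$ & $\C[\sigma,\tau]/(\sigma^2\tau,\ \tau^2-\sigma^3)$ & $4,\ 6$ & $\{5,7\}$\\
$E_8$ & $\C[\sigma,\tau]/(\sigma^4,\ \tau^2)$ & $6,\ 10$ & $\{7,11\}$\\
$F_4$ & $\C[\sigma,\tau]/(\sigma^2,\ \tau^2)$ & $4,\ 6$ & $\{5,7\}$\\
$G_2$ & $\C[\sigma]/(\sigma^2)$ & $4$ & $\{5\}$\\\bottomrule
\end{tabular}
\caption{The algebra $\cM$. The set $\mathsf E(\fg)$ consists of the $e$ for which $\cM$ has a generator of degree $e-1$.}
\label{tab:M}
\end{table}

\begin{theorem}[Section~\ref{sec:invariant}]\label{thm:A}
Let $P$ be a Dunkl potential on $\fg$. There is no minimal invariant syzygy of jet degree zero, and there are canonical isomorphisms
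\begin{equation}\label{eq:mainiso}
\Syz_{(p+e,1)}(P)^G\ \xrightarrow{\ \sim\ }\ \big(\cM/[P]\cM_+\big)_{e-1}\qquad\text{for all }e .
\end{equation}
If $\fg$ is simply laced and $Q$ is a twisted period of degree $q+1$, the syzygy
\begin{equation*}
\Sigma_Q:\qquad q\,\ip{\nabla Q(M)}{F_1}-p\,\ip{H_Q(M)Y}{F_0}=0
\end{equation*}
is mapped to $q[Q]$. These classes span, and $\Sigma_Q$ is minimal if and only if $[Q]\notin[P]\cM_+$.
\end{theorem}

The case $e=e_2$, in types A and D, is \cite[Theorem~1.3(ii)]{Kang}. The theorem settles both questions of \cite[Section~8.2]{Kang}. Every invariant syzygy of jet degree one comes from a twisted period, modulo inherited ones. The Pfaffian syzygy is minimal in every rank, and the syzygy attached to the determinant partner of degree $q+1$ is minimal precisely when $q\le\min(p,h-1)$.

The next theorem is the converse. It shows that Dunkl potentials maximize syzygies in a literal sense.

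\begin{theorem}[Section~\ref{sec:max}]\label{thm:B}
For any potential $P$ on $\fg$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $P$ is a Dunkl potential;
\item $\sfb_e(P)=\sfm_e(P)$ for all $e$;
\item $\sfb_e(P)\ge\sfm_e(P)$ for the one or two values $e\in\mathsf E(\fg)$.
\end{enumerate}
If they fail, the least $e$ with $\sfb_e(P)\ne\sfm_e(P)$ lies in $\mathsf E(\fg)$, and there $\sfb_e(P)<\sfm_e(P)$. In particular, for simply-laced $\fg$ and $\gcd(p,h)=1$, the multiples of $P_p$ are the only potentials of degree $p+1$ whose sequence $(\sfb_1,\sfb_2,\dots)$ is lexicographically largest.
\end{theorem}

Thus in type D the prescribed quartic identity of \cite{Kang} can be replaced by a second Betti number, the one in the degree of the Pfaffian. We also determine exactly when a second number is needed.

\begin{theorem}[Section~\ref{sec:one}]\label{thm:C}
Let $\fg$ be simply laced, $p\ge2$, $\gcd(p,h)=1$, and $q=e_2$.
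\begin{enumerate}[label=(\roman*)]
\item Suppose that $\fg$ is of type $A_r$, $D_4$, or $E_6$, or that it is of type $E_7$ or $E_8$ and $p\ne q$. Then every potential $P$ of degree $p+1$ with $\sfb_q(P)\ge\sfb_q(P_p)$ is proportional to $P_p$.
\item In all remaining cases, namely $D_r$ with $r\ge5$ and any $p$, $E_7$ with $p=5$, and $E_8$ with $p=7$, there are infinitely many potentials of degree $p+1$ with pairwise distinct Jacobian ideals that have the same reduced critical locus and the same $\sfb_q$ as $P_p$.
\end{enumerate}
\end{theorem}

Finally, we drop invariance. The Koszul syzygies among the first jet equations have intrinsic degree $2p$. Below that degree the only further classes are the commutator identities $[M,F_0]=0$ and $[Y,F_0]+[M,F_1]=0$.

\begin{theorem}[Section~\ref{sec:all}]\label{thm:D}
Let $\fg$ be simply laced, $p\ge2$, and $\gcd(p,h)=1$. For $0\le e<p$ there are isomorphisms of $G$-modules
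\begin{equation*}
\Syz_{(p+e,0)}(P_p)\simeq\fg^{\oplus\delta_{e,1}},\qquad
\Syz_{(p+e,1)}(P_p)\simeq\fg^{\oplus\delta_{e,1}}\oplus\C^{\#\{i\,:\,e_i=e\}} .
\end{equation*}
\end{theorem}

The proofs rest on a translation into vector fields. Minimal syzygies of jet degree one are minimal generators of the module of vector fields preserving $I_P$. On the Cartan subalgebra, such a field is controlled by the eigenvalues of equivariant matrices in the directions normal to the mirrors. Root spaces bound these eigenvalues, which gives Theorem~\ref{thm:A}. Gorenstein duality on the Milnor algebra of $f$ then gives Theorem~\ref{thm:B}.

Syzygy maximization was developed by Kang, Lawrie, and Song in their study of Argyres--Douglas theories \cite{KLS0,KLS}. In \cite{KLS} they construct $P_p$ in all types ADE, establish the minimal invariant syzygies at $e=e_2$, and discuss uniqueness there, observing that it can fail when $e_2$ is odd. The type A case of Theorem~\ref{thm:C} and the example $(D_5,p=3)$ are in \cite{Kang}; for $E_6$, compare \cite{KLS}. Arakawa and Yan \cite{AY} proved that Zhu's $C_2$-algebra of the simple affine vertex algebra at the principal boundary admissible level $-h^\vee+h^\vee/p$ is the Jacobian ring of a solution of equation \eqref{eq:dunkl}, in every type. Its critical points are nilpotent \cite{Arakawa}, so Theorem~\ref{thm:A} applies to all these algebras.

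We use the work of Feigin and Silantyev on twisted periods \cite{FS}, and a theorem of Reiner and Shepler \cite{RS}. The product in equation \eqref{eq:product} was computed by De Concini, Papi, and Procesi \cite{DPP}, and Johnson and Sommers \cite{JS} used it to decide when one adjoint covariant lies in the ideal of another. The ring $\cT$ of Section~\ref{sec:matrices} is closely related to the partial normalization of the discriminant studied in \cite{GMS}.

Section~\ref{sec:prelim} passes from syzygies to vector fields and recalls twisted periods. Section~\ref{sec:matrices} studies equivariant matrices on $\fh$. Sections~\ref{sec:invariant}--\ref{sec:all} prove the four theorems in order, and Section~\ref{sec:discussion} records what remains open.

\section{Syzygies, vector fields, and twisted periods}\label{sec:prelim}

We use the invariant form for which long roots have squared length two, and identify $\fh$ with $\fh^*$. Write $S=\C[\fg]$, with homogeneous maximal ideal $\fm$, and
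\begin{equation*}
A=S^G=\C[\fh]^W=\C[u_1,\dots,u_r],\qquad \deg u_i=e_i+1 .
\end{equation*}
Vector fields and matrices are graded by the degree of their entries, and $(a\otimes b)v=\ip bv\,a$. The Euler field on $\fh$ is $x$, and $\rho=\ip xx$. Restriction identifies $(S\otimes\fg)^G$ with
\begin{equation*}
\cV=(\C[\fh]\otimes\fh)^W=\bigoplus_iA\,\nabla u_i
\end{equation*}
\cite{Kostant,Solomon}. Throughout, $P$ is a potential and $I=I_P$.

\subsection{Vector fields preserving the Jacobian ideal}

Let
\begin{equation*}
D=\{\theta\in S\otimes\fg:\theta(I)\subseteq I\}=\{\theta\in S\otimes\fg:H_P\theta\in I\otimes\fg\}.
\end{equation*}
This graded $S$-module is $G$-stable. It contains the Euler field, the fields $[M,a(M)]$, and $I\otimes\fg$.

\begin{lemma}\label{lem:translate}
Taking the coefficient of $F_1$ gives $G$-isomorphisms $\Syz_{(p+e,1)}(P)\simeq(D/\fm D)_e$.
\end{lemma}

\begin{proof}
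The components of $F_0$ and $F_1$ are linearly independent, because $\fg$ is irreducible. So they generate minimally, and $\Syz(P)=K/(M,Y)K$, where $K$ is their module of relations. Let $K_b$ be the part of $K$ of jet degree $b$. An element of $K_1$ is an identity $\ip{\theta(M)}{F_1}=\ip{B(M)Y}{F_0}$, that is, a pair $(\theta,B)$ with $H_P\theta=B^T\nabla P$. The map $(\theta,B)\mapsto\theta$ has image $D$ and kernel $YK_0$. The jet degree one part of $(M,Y)K$ is $\fm K_1+YK_0$.
\end{proof}

\subsection{Restriction to the Cartan subalgebra}

For $x\in\fh$ one has $\nabla P(x)=g(x)$, so $I$ restricts to the Jacobian ideal $J$ of $f$. A closed $G$-stable set contains the semisimple parts of its points. Hence an invariant is a potential exactly when $g$ vanishes only at the origin, and this is an open condition. The components of $g$ then form a regular sequence, so $L=\C[\fh]/J$ is Gorenstein. Its socle has degree $r(p-1)$ and is spanned by the invariant $\det H_f$. We fix a $W$-invariant graded functional $\Res:L\to\C$ that is nonzero on the socle.

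For a root $\beta$ put $\fh_\beta=\ker\beta$ and $g_\beta=\beta(g)/\beta(x)$, a polynomial of degree $p-1$. The field $g$ is tangent to $\fh_\beta$. Therefore $J_\beta=J|_{\fh_\beta}$ is the Jacobian ideal of $f|_{\fh_\beta}$, and $L_\beta=\C[\fh_\beta]/J_\beta$ is a complete intersection with socle degree $(r-1)(p-1)$. Write $J=(\beta g_\beta,g_2,\dots,g_r)$. Since $g_\beta$ is a nonzerodivisor modulo $(g_2,\dots,g_r)$,
\begin{equation}\label{eq:colon}
(J:g_\beta)=J+(\beta).
\end{equation}
Thus multiplication by $g_\beta$ embeds $L_\beta$ in $L$, and it takes socle to socle.

\begin{lemma}[Root spaces]\label{lem:root}
Let $E_\beta$ be a root vector and $\theta\in D$. Then $\ip{\theta}{E_\beta}|_{\fh_\beta}\in J_\beta$.
\end{lemma}

\begin{proof}
Equivariance of the gradient gives $H_P(x)[E_\beta,x]=[E_\beta,g(x)]$, so $H_P(x)E_\beta=g_\beta(x)E_\beta$ on $\fh$. Hence $g_\beta\ip\theta{E_\beta}=\ip{H_P\theta}{E_\beta}$ lies in $J$. Apply equation \eqref{eq:colon}.
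\end{proof}

\subsection{Twisted periods}

In this subsection $\fg$ is simply laced, so that $\sum_{\beta\in\Phi^+}\beta\otimes\beta=h$. A homogeneous invariant $Q$ of degree $q+1\ge2$ is a \emph{twisted period} if, on $\fh$,
\begin{equation}\label{eq:TP}
H_Q=\frac qh\sum_{\beta\in\Phi^+}\frac{\beta(\nabla Q)}{\beta(x)}\,\beta\otimes\beta .
\end{equation}
Applying equation \eqref{eq:dunkl} to $x$ gives $\kappa_\beta=p/h$. So the Dunkl potentials are the potentials that are twisted periods. We need three results from \cite{FS}, which builds on \cite{Dubrovin}.
\begin{enumerate}[label=(F\arabic*)]
\item Saito's flat basic invariants $t_1,\dots,t_r$, with $\deg t_i=e_i+1$, are twisted periods \cite[Lemma~2.9]{FS}.
\item If $\gcd(p,h)=1$, the twisted periods of degree $p+1$ form a line $\C P_p$ \cite[Theorem~4.8]{FS}.
\item If also $p>h$, then $P^-=\partial P_p/\partial t_r$ is a twisted period. With the normalization of the $t_i$ used there,
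\begin{equation*}
\ip{\nabla t_{r+1-i}}{\nabla P^-}=\frac{p-e_i}h\,\frac{\partial P_p}{\partial t_i}\qquad(1\le i\le r)
\end{equation*}
\cite[Theorem~2.2 and Lemma~3.1]{FS}.
\end{enumerate}
We also use two observations from \cite[Lemmas~2.9 and~2.10]{Kang}, whose proofs do not depend on the type. If $Q,Q'$ are twisted periods of degrees $q+1,q'+1$, equation \eqref{eq:TP} gives
\begin{equation}\label{eq:pairing}
q'H_Q\nabla Q'=qH_{Q'}\nabla Q .
\end{equation}
If two homogeneous invariants satisfy equation \eqref{eq:pairing}, then differentiating it and taking the skew part gives
\begin{equation}\label{eq:commute}
[H_Q,H_{Q'}]=0 .
\end{equation}

\begin{lemma}\label{lem:isolated}
Let $Q\ne0$ be a twisted period of degree $q+1$ with a critical point $x_0\in\fh\setminus\{0\}$. Then $qh'/h$ is an integer, where $h'$ is the Coxeter number of some component of $\Phi'=\{\beta:\beta(x_0)=0\}$. In particular, if $\gcd(q,h)=1$, the only critical point of $Q$ in $\fh$ is the origin.
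\end{lemma}

\begin{proof}
Let $\eta(y)$ be the lowest nonzero Taylor term of $\nabla Q(x_0+y)$, of degree $k\ge1$. Evaluate equation \eqref{eq:TP} at $x_0+y$ and apply it to $y$. The roots outside $\Phi'$ contribute only in degrees above $k$, so
\begin{equation*}
k\eta=\frac qh\sum_{\beta\in\Phi'\cap\Phi^+}\beta(\eta)\,\beta .
\end{equation*}
The nonzero eigenvalues of $\sum_{\Phi'\cap\Phi^+}\beta\otimes\beta$ are the Coxeter numbers $h'$ of the components of $\Phi'$. Hence $k=qh'/h$ for one of them. The last assertion follows because $h'<h$.
\end{proof}

\section{Equivariant matrices and normal eigenvalues}\label{sec:matrices}

The type of $\fg$ is again arbitrary. Put
\begin{equation*}
\cE=(\C[\fh]\otimes\End\fh)^W,\qquad \cE_J=(J\otimes\End\fh)^W,\qquad \cN=\bigoplus_{i,j}A\,\nabla u_i\otimes\nabla u_j .
\end{equation*}
The theorem of Reiner and Shepler \cite[Theorem~1.1]{RS}, in exterior degree one, states that
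\begin{equation}\label{eq:RS}
\cE\ \text{is a free $A$-module with basis}\quad H_{u_i}\ \ (1\le i\le r),\qquad \nabla u_i\otimes\nabla u_j\ \ (1\le i\le r,\ 1\le j<r).
\end{equation}
In particular, every element of $\cE$ is the restriction of an equivariant map $\fg\to\End\fg$. Averaging over $W$ gives $(J\otimes\fh)^W=\cE g$. An invariant vector field on $\fg$ is determined by its restriction to $\fh$, so
\begin{equation}\label{eq:DG}
D^G=\{\theta\in\cV:H_f\theta\in J\otimes\fh\}.
\end{equation}

\subsection{Normal eigenvalues}

The stabilizer $W_\beta$ of a root $\beta$ acts on $\fh_\beta$ as a reflection group. Put $\cT_\beta=\C[\fh_\beta]^{W_\beta}$. For $\Theta\in\cE$ and $x\in\fh_\beta$, the matrix $\Theta(x)$ commutes with the reflection in $\beta$. Hence
\begin{equation*}
\Theta(x)\beta=\lambda_\beta(\Theta)(x)\,\beta ,
\end{equation*}
and this defines a ring homomorphism $\lambda_\beta:\cE\to\cT_\beta$.

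\begin{lemma}\label{lem:kernel}
One has $\cN=\bigcap_\beta\ker\lambda_\beta$. Hence $\cT=\cE/\cN$ is a commutative ring, with Hilbert series
\begin{equation}\label{eq:HS}
\HS(\cT)=(1-z^h)\,\HS(A)\sum_iz^{e_i-1}.
\end{equation}
\end{lemma}

\begin{proof}
Invariant vector fields are tangent to the mirrors, so $\cN\subseteq\ker\lambda_\beta$. Conversely, suppose that all $\lambda_\beta(\Theta)$ vanish. Let $\mathsf J$ be the matrix with columns $\nabla u_i$, whose determinant is a multiple of $\prod_{\Phi^+}\beta$. The entries of $\mathsf J^{-1}\Theta\,\mathsf J^{-T}$ are invariant rational functions, regular off the mirrors.

Near a generic point of $\fh_\beta$, take orthonormal coordinates $(s,y)$ with $s$ proportional to $\beta$. Then $\mathsf J$ is $\diag(s,1,\dots,1)$ times an invertible matrix. The entries $\Theta_{sy},\Theta_{ys}$ are odd in $s$. The entry $\Theta_{ss}$ is even in $s$ and vanishes at $s=0$. So $\mathsf J^{-1}\Theta\,\mathsf J^{-T}$ has no pole along $\fh_\beta$. Its entries therefore lie in $A$, which means $\Theta\in\cN$. Equation \eqref{eq:HS} follows from equation \eqref{eq:RS} and $e_r=h-1$.
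\end{proof}

\begin{lemma}\label{lem:skew}
If $\theta\in\cV$ and $\ip\theta g=0$, then $\theta=\sum_{i,j}\pi_{ij}\ip{\nabla u_j}g\,\nabla u_i$ with $\pi_{ij}=-\pi_{ji}\in A$.
\end{lemma}

\begin{proof}
The components of $g$ form a regular sequence, so $\theta=\pi g$ with $\pi$ skew. By averaging we may take $\pi\in\cE$. Since $\ip\beta{\pi\beta}=0$, Lemma~\ref{lem:kernel} gives $\pi\in\cN$.
\end{proof}

\subsection{The algebra $\cM$}\label{sec:M}

The gradient identifies $\cM=A_+/A_+^2$ with $\cV/A_+\cV$. We write $[\theta]$ for the class of $\theta\in\cV$. Since $\cN\cV\subseteq A_+\cV$, the ring $\cT/A_+\cT$ acts on $\cM$. This ring is spanned by the $H_{u_i}$, and $H_{u_i}x=e_i\nabla u_i$. So $\Theta\mapsto[\Theta x]$ is an isomorphism $\cT/A_+\cT\simeq\cM$. It makes $\cM$ a commutative algebra with unit $[x]$, in which
\begin{equation}\label{eq:action}
[\Theta\theta]=[\Theta x]\,[\theta]\qquad(\Theta\in\cE,\ \theta\in\cV).
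\end{equation}
The identity $\nabla\ip{\nabla Q}{\nabla Q'}=H_Q\nabla Q'+H_{Q'}\nabla Q$ shows that this is the product in equation \eqref{eq:product}.

In the classical types, Table~\ref{tab:M} follows from $\ip{\nabla\mathsf p_i}{\nabla\mathsf p_j}\equiv ij\,\mathsf p_{i+j-2}$ modulo $A_+^2$ for the power sums $\mathsf p_i$. In type $D_r$ one also uses that $\ip{\nabla\mathsf p_4}{\nabla\Pf}$ is a multiple of $\mathsf p_2\Pf$, and that $\ip{\nabla\Pf}{\nabla\Pf}=\sum_i\prod_{j\ne i}x_j^2$. In the exceptional types the table follows from \cite{DPP}, where it is shown that $\ip{\nabla u_i}{\nabla u_j}\notin A_+^2$ exactly when $e_i+e_j-1$ is an exponent; see also \cite[Section~4]{JS}.

If $p$ is not an exponent, then $[P]=0$ by degree. If $p=e_k$, then $[P]\ne0$. Otherwise $\partial P/\partial u_k=0$, and the other $r-1$ partial derivatives have no constant term. They would have a common zero away from the origin, and this would give a nonzero critical point of $f$.

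\subsection{The image of the normal eigenvalues}

In types $B_r$, $C_r$, and $F_4$, choose roots $\beta_1,\beta_2$ of different lengths that span a subsystem of type $B_2$. Put $X=\fh_{\beta_1}\cap\fh_{\beta_2}$. The roots lying in $X$ generate a reflection group of type $B_{r-2}$, and we let $\mathcal Q\subset\C[X]$ be its invariant ring. In types $B_r$ and $C_r$, the two groups $W_{\beta_i}$ have types $A_1\times B_{r-2}$ and $B_{r-1}$. In type $F_4$, both have type $B_3$. In each case $X$ is a mirror of $W_{\beta_i}$. Inspection of the usual basic invariants shows that restriction $\cT_{\beta_i}\to\mathcal Q$ is onto, and that its kernel is generated by a basic invariant $\zeta_i$. The degrees of $\zeta_1,\zeta_2$ are $2$ and $2r-2$ in types $B_r,C_r$, and $6$ and $6$ in type $F_4$.

\begin{lemma}\label{lem:image}
If $\fg$ is simply laced, then $\lambda_\beta:\cT\to\cT_\beta$ is an isomorphism. In types $B_r$, $C_r$, and $F_4$, the pair $(\lambda_{\beta_1},\lambda_{\beta_2})$ is an isomorphism $\cT\to\cT_{\beta_1}\times_{\mathcal Q}\cT_{\beta_2}$.
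\end{lemma}

\begin{proof}
Both maps are injective by Lemma~\ref{lem:kernel}. The second lands in the fiber product, because for $x\in X$ the matrix $\Theta(x)$ commutes with $W(B_2)$ and so is scalar on $X^\perp$. It remains to compare Hilbert series with equation \eqref{eq:HS}.

In the simply-laced types, the degrees of $W_\beta$ on $\fh_\beta$ are $1,\dots,r-1$ for $A_r$, and those of $A_1\times D_{r-2}$, $A_5$, $D_6$, $E_7$ for $D_r$, $E_6$, $E_7$, $E_8$ respectively. The fiber product has Hilbert series $\HS(\mathcal Q)(1-z^h)/\prod_i(1-z^{\deg\zeta_i})$. Dividing by $(1-z^h)\HS(A)$ gives
\begin{gather*}
A_r:\ \frac{1-z^r}{1-z},\qquad B_r,C_r:\ \frac{1-z^{2r}}{1-z^2},\qquad D_r:\ \frac{(1-z^r)(1-z^{2r-4})}{(1-z^2)(1-z^{r-2})},\qquad F_4:\ \frac{(1-z^8)(1-z^{12})}{(1-z^4)(1-z^6)},\\
E_6:\ \frac{(1-z^8)(1-z^9)}{(1-z^3)(1-z^4)},\qquad E_7:\ \frac{(1-z^{12})(1-z^{14})}{(1-z^4)(1-z^6)},\qquad E_8:\ \frac{(1-z^{20})(1-z^{24})}{(1-z^6)(1-z^{10})}.
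\end{gather*}
Each of these equals $\sum_iz^{e_i-1}$.
\end{proof}

The following proposition is used in the proofs of both Theorem~\ref{thm:A} and Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:key}
Let $\Theta\in\cE$ be homogeneous, with $\lambda_\beta(\Theta)\in J_\beta$ for every root $\beta$. In type $G_2$, assume that $\deg\Theta<p$. Then $\Theta\in\cE_J+\cN$.
\end{proposition}

\begin{proof}
If $\deg\Theta<p$, all $\lambda_\beta(\Theta)$ vanish and Lemma~\ref{lem:kernel} applies. So we may exclude $G_2$.

Let $\mathfrak j\subseteq\cT$ be the image of the ideal $\cE_J$. The derivative $\partial_g$ along $g$ maps $\cE$ into $\cE_J$. It commutes with $\lambda_\beta$, since $g$ is tangent to $\fh_\beta$. Thus it induces a derivation of $\cT$, and $\partial_g\cT\subseteq\mathfrak j$. On the other hand, an element of $J_\beta\cap\cT_\beta$ has the form $\ip\eta g$ with $\eta$ a $W_\beta$-invariant vector field on $\fh_\beta$. Such fields are generated by the gradients of the basic invariants $v$ of $W_\beta$ \cite{Solomon}. Hence $J_\beta\cap\cT_\beta$ is generated by the elements $\partial_gv$. By Lemma~\ref{lem:image}, this proves the simply-laced case.

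In types $B_r,C_r,F_4$, both projections of $\cT$ are onto. After subtracting an element of $\cE_J$, we may therefore assume that $\Theta$ maps to a pair $(0,\phi)$. Write $\cT_{\beta_2}=\C[\zeta,v_1,\dots,v_{r-2}]$ with $\zeta=\zeta_2$. Then $\phi\in(\zeta)$ and
\begin{equation*}
\phi=a\,\partial_g\zeta+\sum_ja_j\,\partial_gv_j .
\end{equation*}
Since $g$ is tangent to $X$, we have $\partial_g\zeta\in(\zeta)$. Modulo $\zeta$, the $\partial_gv_j$ generate the invariant part of the Jacobian ideal of $f|_X$, which has finite colength. So $\partial_gv_1,\dots,\partial_gv_{r-2},\zeta$ is a regular sequence. It follows that $\sum_ja_j\partial_gv_j$, which is divisible by $\zeta$, lies in $\zeta\,(\partial_gv_1,\dots,\partial_gv_{r-2})$. Now $(0,\zeta)\in\cT$, so the pairs $(0,\partial_g\zeta)$ and $(0,\zeta\,\partial_gv_j)$ lie in $\mathfrak j$. Hence $(0,\phi)\in\mathfrak j$.
\end{proof}

\section{The minimal invariant syzygies}\label{sec:invariant}

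We first locate the inherited invariant vector fields for an arbitrary potential. Let $\cE_+$ be the part of $\cE$ of positive degree, and let $\overline D\subseteq\cM$ be the image of $D^G$.

\begin{proposition}\label{prop:inherited}
For every potential,
\begin{equation}\label{eq:inherited}
\cE_+g\ \subseteq\ (\fm D)^G\ \subseteq\ \cE_+g+A_+\cV .
\end{equation}
If $\cV_{e'}\subseteq D$ for all $e'<e$, then $(A_+\cV)_e\subseteq\fm D$ and
\begin{equation}\label{eq:count}
\Syz_{(p+e,1)}(P)^G\simeq\big(\overline D/[P]\cM_+\big)_{e-1}.
\end{equation}
\end{proposition}

\begin{proof}
An element of $\cE_+g$ extends to an element of $\fm I\otimes\fg\subseteq\fm D$. This gives the first inclusion.

Since $G$ is reductive, a homogeneous element of $(\fm D)^G$ is the image of an invariant of $\fg^*\otimes D$. It therefore has the form $\Theta(M)M$, where $\Theta:\fg\to\End\fg$ is equivariant and $\Theta v\in D$ for every constant $v\in\fg$. For $x\in\fh$, the operator $\Theta(x)$ commutes with the maximal torus. So it preserves $\fh$, where it defines an element of $\cE$, and it acts by a scalar on $E_{-\beta}$. For $x\in\fh_\beta$ it also commutes with $\ad E_\beta$, so this scalar is $\lambda_\beta(\Theta)(x)$. Lemma~\ref{lem:root}, applied to $\Theta E_{-\beta}$, now gives $\lambda_\beta(\Theta)\in J_\beta$. By Proposition~\ref{prop:key},
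\begin{equation*}
\Theta x\in\cE_Jx+\cN x\subseteq\cE_+g+A_+\cV .
\end{equation*}
Here $\cE_Jx\subseteq\cE_+g$ follows by averaging. In type $G_2$ every potential has $p\ge5$. So Proposition~\ref{prop:key} applies when $\deg\Theta x\le5$, and in higher degrees $\cV$ coincides with $A_+\cV$. This proves equation \eqref{eq:inherited}.

Under the last hypothesis, $(A_+\cV)_e\subseteq\fm D$, so the second inclusion is an equality in degree $e$. By equation \eqref{eq:action}, the image of $\cE_+g$ in $\cM$ is $[P]\cM_+$. Lemma~\ref{lem:translate} gives equation \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An invariant syzygy of jet degree zero is a field $\theta\in\cV$ with $\ip\theta g=0$. By Lemma~\ref{lem:skew}, on $\fg$ it equals $\pi\nabla P$ for a skew matrix $\pi$ with entries in $\fm$. It is thus inherited from the Koszul syzygies.

For $\theta\in\cV$, each $\beta(\theta)/\beta(x)$ is a polynomial. Equation \eqref{eq:dunkl} gives
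\begin{equation}\label{eq:preserve}
H_f\theta=\sum_{\beta\in\Phi^+}\kappa_\beta\,\frac{\beta(\theta)}{\beta(x)}\,\beta(g)\,\beta\ \in\ J\otimes\fh .
\end{equation}
By equation \eqref{eq:DG}, $\cV\subseteq D$. So equation \eqref{eq:count} holds for all $e$, with $\overline D=\cM$.

In the simply-laced case, $\Sigma_Q$ is a syzygy by equation \eqref{eq:pairing}, and its coefficient of $F_1$ is $q\nabla Q$. By (F1), the classes of twisted periods span $\cM$.
\end{proof}

\subsection{Examples}

Let $\fg$ be simply laced and $P=P_p$. If $p\ge h-1$, then $[P]\cM_+=0$, and there is one minimal invariant syzygy for each exponent.

In types A and D, the determinant partner of degree $q+1$ has class proportional to $[\tr M^{q+1}]$. For $q<h$, and $q$ odd in type D, this is a nonzero multiple of a power of $\sigma$. For $q\ge h$ it vanishes. So its syzygy is minimal exactly when $q\le\min(p,h-1)$. The class $\tau=[\Pf]$ is not in $\cM_+^2$, so the Pfaffian syzygy is always minimal.

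The remaining cases of type E are listed in Table~\ref{tab:E}. They show that minimal syzygies can occur above the Koszul degree $e=p$, and that they need not be the lowest ones.

\begin{table}[ht]
\centering
\begin{tabular}{lll@{\qquad\qquad}lll}
\toprule
Type & $p$ & $e$ & Type & $p$ & $e$\\\midrule
$E_6$ & $5$ & $1,4,5,7$ & $E_8$ & $7$ & $1,7,11$\\
$E_6$ & $7$ & $1,4,5,7,8$ & $E_8$ & $11$ & $1,7,11,13,19$\\
$E_7$ & $5$ & $1,5,7$ & $E_8$ & $13$ & $1,7,11,13,17$\\
$E_7$ & $7$ & $1,5,7,9$ & $E_8$ & $17$ & $1,7,11,13,17,19$\\
$E_7$ & $11,13$ & $1,5,7,9,11,13$ & $E_8$ & $19,23$ & $1,7,11,13,17,19,23$\\\bottomrule
\end{tabular}
\caption{The values of $e$ with $\sfb_e(P_p)=1$, for $p<h-1$. All other $\sfb_e(P_p)$ vanish.}
\label{tab:E}
\end{table}

\section{Syzygy maximization}\label{sec:max}

We first characterize Dunkl potentials by their vector fields. We then show that the characterization needs to be tested only on generators of $\cM$.

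\subsection{Duality and the Dunkl equation}

\begin{proposition}\label{prop:rigid}
A potential is a Dunkl potential if and only if $\cV\subseteq D$.
\end{proposition}

\begin{proof}
One direction is equation \eqref{eq:preserve}. Suppose that $\cV\subseteq D$, and put $n=(r-1)(p-1)$. For each $W$-orbit $o$ of roots, let
\begin{equation*}
\mathcal H_o=\sum_{\beta\in o\cap\Phi^+}g_\beta\,\beta\otimes\beta\ \in\ \cE_{p-1}.
\end{equation*}
Consider the linear functionals
\begin{equation*}
\ell(\Theta)=\Res\tr(H_f\Theta),\qquad \ell_o(\Theta)=\Res\tr(\mathcal H_o\Theta)\qquad\text{on }\cE_n .
\end{equation*}
By $W$-invariance, $\ell_o(\Theta)$ is a nonzero constant times $\Res(g_\beta\ip\beta{\Theta\beta})$, for any $\beta\in o$. The socle of $L_\beta$ has degree $n$. So equation \eqref{eq:colon} shows that $\ell_o(\Theta)=0$ exactly when $\lambda_\beta(\Theta)\in J_\beta$.

By Proposition~\ref{prop:key}, the common kernel of the $\ell_o$ lies in $\cE_J+\cN$. This includes type $G_2$, where $n=p-1$. The functional $\ell$ vanishes on $\cE_J$. It also vanishes on $\cN$, because $\tr(H_f\,\theta\otimes\theta')=\ip{H_f\theta}{\theta'}\in J$ for $\theta,\theta'\in\cV$. Hence $\ell=\sum_o\kappa_o\ell_o$ for some constants $\kappa_o$.

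The matrix $\Xi=H_f-\sum_o\kappa_o\mathcal H_o$ thus satisfies $\Res\tr(\Xi\Theta)=0$ for all $\Theta\in\cE_n$. By averaging, the same holds for all $\Theta\in\C[\fh]_n\otimes\End\fh$. The pairing $L_{p-1}\times L_n\to\C$ is perfect, so the entries of $\Xi$ lie in $J$. They have degree $p-1$, so they vanish. This is equation \eqref{eq:dunkl}.
\end{proof}

\subsection{Reduction to generators}

\begin{lemma}\label{lem:subalgebra}
For every potential, $\overline D$ is a graded subalgebra of $\cM$.
\end{lemma}

\begin{proof}
It contains the unit $[x]$. Let $\theta\in D^G$ be homogeneous of degree $e$, and write $H_f\theta=Bg$ with $B\in\cE$. Put $C=B^T+\partial\theta\in\cE$, where $\partial\theta$ is the Jacobian matrix of $\theta$. Then $\nabla\ip\theta g=C^Tg$, so the Hessian of $\ip\theta g$ is congruent to $C^TH_f$ modulo $J$. Hessians are symmetric, so $H_fC\equiv C^TH_f$ modulo $J$. By equation \eqref{eq:DG}, $C$ maps $D^G$ to itself.

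It remains to compute $[Cx]$. We have $Cx=B^Tx+e\theta$ and
\begin{equation*}
\ip{B^Tx-p\theta}g=\ip x{H_f\theta}-p\ip\theta g=0 .
\end{equation*}
Lemma~\ref{lem:skew} gives $B^Tx-p\theta\in A_+\cV$, so $[Cx]=(p+e)[\theta]$. By equation \eqref{eq:action}, multiplication by $[\theta]$ preserves $\overline D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:A} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Suppose that (a) fails. By Proposition~\ref{prop:rigid}, there is a least $e$ with $\cV_e\not\subseteq D$, and $e>1$. Equation \eqref{eq:count} gives $\sfb_{e'}(P)=\sfm_{e'}(P)$ for $e'<e$.

Since $(A_+\cV)_e\subseteq D$, we have $\overline D_{e-1}\ne\cM_{e-1}$. Equation \eqref{eq:count} then gives $\sfb_e(P)<\sfm_e(P)$. The subalgebra $\overline D$ contains $\cM$ in all degrees below $e-1$, so it contains $(\cM_+^2)_{e-1}$. Hence $\cM$ has a generator of degree $e-1$. Thus $e\in\mathsf E(\fg)$, and (c) fails.

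For simply-laced $\fg$ and $\gcd(p,h)=1$, the numbers $\sfm_e$ do not depend on $P$. By (F2) and Lemma~\ref{lem:isolated}, the Dunkl potentials of degree $p+1$ are the nonzero multiples of $P_p$.
\end{proof}

\section{The distinguished Betti number}\label{sec:one}

In this section $\fg$ is simply laced, $\gcd(p,h)=1$, $q=e_2$, and $t=t_2$. If $q$ is odd, we put $m=(q+1)/2$. Below degree $q$, the module $\cV$ coincides with $Ax\subseteq D$. So equation \eqref{eq:count} gives, for every potential,
\begin{equation}\label{eq:bq}
\sfb_q(P)\le\sfb_q(P_p),\qquad\text{with equality if and only if }\cV_q\subseteq D .
\end{equation}
In types $A_r$ and $D_4$ one has $\mathsf E(\fg)=\{q\}$, and Theorem~\ref{thm:C} follows from Theorem~\ref{thm:B}. We construct the families in part~(ii) and then treat type E.

\subsection{The exceptional families}

By Schur's lemma, $I_P$ determines $P$ up to scale. So it suffices to find pairwise nonproportional potentials.

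In type $D_r$ with $r\ge5$, consider $P=[s^{p+1}]\det(1-sM)^\alpha$ for $\alpha\ne0$. As $\alpha\to0$, the polynomial $P/\alpha$ tends to a multiple of the potential $\tr M^{p+1}$. So $P$ is a potential for all but finitely many $\alpha$. The computation in \cite[Section~5.1]{Kang} holds for every $\alpha$. It gives $\nabla P=-2\alpha M^p$ on the nilpotent cone, and
\begin{equation}\label{eq:Dfamily}
H_PM^3=pM^2\nabla P+2\alpha\big(\rho\,\nabla P-(p+1)PM\big).
\end{equation}
Thus the reduced critical locus is $\{M^p=0\}$. Moreover $M^3\in D$, so $\cV_3\subseteq D$. The last bracket in equation \eqref{eq:Dfamily} is nonzero, because a potential is not a power of $\rho$. So $P$ determines $\alpha$, even when $P$ is known only up to scale.

In types $E_7$ and $E_8$ with $p=q$, take $P=t+\mu\rho^m$. This is a potential for all but finitely many $\mu$, and $\nabla P=\nabla t$ on the nilpotent cone. The space $\cV_q$ is spanned by $\nabla P$ and $\rho^{m-1}x$, which both lie in $D$. By equation \eqref{eq:bq}, this proves Theorem~\ref{thm:C}(ii).

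\begin{remark}
The Cartan restrictions of the first family are invariant under $W(B_r)$, and they satisfy the restriction of equation \eqref{eq:Dfamily} for every $r\ge2$. By Theorem~\ref{thm:B}, they define Dunkl potentials in types B and C. So the uniqueness statement in that theorem does not extend to these types.
\end{remark}

\subsection{The commutant of the lowest Hessian}

Let $\fg$ be of type $E_6$, $E_7$, or $E_8$. Choose a unit vector $x_0\in\fh$ whose orthogonal root system $\Phi'$ has type $D_5$, $E_6$, or $E_7$, respectively. The triple $(q,h,h')$, with $h'$ the Coxeter number of $\Phi'$, is $(4,12,8)$, $(5,18,12)$, or $(7,30,18)$.

By symmetry, $\nabla t(x_0)=a'x_0$ for some $a'$. The matrix $H_t(x_0)$ acts by $qa'$ on $x_0$ and by a scalar $b'$ on $x_0^\perp$. Since $qh'/h$ is not an integer, Lemma~\ref{lem:isolated} gives $a'\ne0$. Equation \eqref{eq:TP} at $x_0$ reads $hb'=q\big(h'b'+(h-h')a'\big)$ on $x_0^\perp$. Therefore
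\begin{equation}\label{eq:ab}
b'\ne a',\qquad b'\ne qa' .
\end{equation}

\begin{lemma}\label{lem:commutant}
If $[H_f,H_t]=0$, then $P$ is a twisted period.
\end{lemma}

\begin{proof}
By (F1) and equation \eqref{eq:commute}, the $H_{t_i}$ commute. Let $\cC$ be their centralizer in $\cE$. An element $\Theta\in\cC$ is determined by $\Theta x$, since $e_i\Theta\nabla t_i=H_{t_i}\Theta x$. Hence $\cC=\bigoplus_iAH_{t_i}$. This is a commutative ring of Krull dimension $r$, generated in degrees at most $h$.

By equations \eqref{eq:RS} and \eqref{eq:HS}, the map $\cC\to\cT$ is onto. Its kernel is zero below degree $h$ and has dimension one in degree $h$. By Lemma~\ref{lem:image}, $\cT$ has $r-1$ generators. So $\cC$ has $r$ generators, and it is therefore a polynomial ring.

Over the fraction field of $A$, the ring $\cC$ thus becomes a field of degree $r$, and $\cV$ becomes a line over this field. The characteristic polynomial of $H_t$ is a power of its minimal polynomial. By equation \eqref{eq:ab}, it has a simple root at $x_0$, so the two polynomials are equal. Hence $H_t$ generates the field, and any matrix commuting with $H_t$ belongs to it. In particular, $H_f\in\cC$.

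By (F1), the matrix
\begin{equation*}
\frac ph\sum_{\beta\in\Phi^+}g_\beta\,\beta\otimes\beta=\sum_i\frac p{e_i}\,\frac{\partial f}{\partial t_i}\,H_{t_i}
\end{equation*}
also lies in $\cC$. Both matrices send $x$ to $pg$, so they are equal.
\end{proof}

\subsection{The partner is flat}

\begin{lemma}\label{lem:flat}
Let $\fg$ be of type $E_7$ or $E_8$, let $p\ne q$, and let $Q=t+\mu\rho^m$. If $[H_f,H_Q]=0$, then $\mu=0$.
\end{lemma}

\begin{proof}
Write $x=sx_0+y$ with $y\perp x_0$, and put $v=\frac12\ip yy$. Let $w(y)$ be the lowest nonquadratic basic invariant of $\Phi'$. Its degree is $d+1$, where $d=4$ for $\fg=E_7$ and $d=5$ for $\fg=E_8$. Expand
\begin{equation*}
f=\frac a{p+1}s^{p+1}+b\,s^{p-1}v+\frac\phi2\,s^{p-3}v^2+\omega\,s^{p-d}w+\cdots,\qquad \alpha=pa-b,\quad \gamma=(p-1)b .
\end{equation*}
The omitted terms involve the other monomials in the basic invariants of $\Phi'$. We use primes for the corresponding coefficients of $Q$, with $q$ in place of $p$.

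\emph{Step 1: $\alpha'\ne\gamma'$ and $\omega'\ne0$.} For $\rho^m$, the triple $(\alpha',\gamma',\phi')$ is a nonzero multiple of $(1,1,1)$, and $\omega'=0$. So we may assume that $Q=t$. Then $\alpha'-\gamma'=q(a'-b')\ne0$ by equation \eqref{eq:ab}.

For $E_8$, the vector $x_0$ is proportional to a root $\beta$, and $\lambda_\beta(H_t)\equiv2\omega'w$ modulo $v^3$. Its class in $\cT/A_+\cT=\cM$ is $q[t]\ne0$, so $\omega'\ne0$.

For $E_7$, the invariant $\sum_\beta\beta^6$ is a combination of $t$ and $\rho^3$. Its coefficient of $s$ is a nonzero multiple of $\sum\varpi(y)^5$, where $\varpi$ runs over the weights of the $27$-dimensional representation of $E_6$. At one of these weights, the values of $3\varpi$ are $4$, $1$, and $-2$, with multiplicities $1$, $16$, and $10$. Since $4^5+16-10\cdot2^5\ne0$, we get $\omega'\ne0$.

\emph{Step 2: the low order equations.} At $s=1$, the blocks of the Hessian are
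\begin{gather*}
f_{ss}=pa+(p-2)\gamma v+\cdots,\qquad f_{sy}=\gamma y+(p-3)\phi\,vy+(p-d)\omega\nabla w+\cdots,\\
f_{yy}=b+\phi\,(v+y\otimes y)+\omega H_w+\cdots .
\end{gather*}
The equation $[H_f,H_Q]=0$ gives
\begin{equation*}
(f_{ss}-f_{yy})Q_{sy}=(Q_{ss}-Q_{yy})f_{sy},\qquad [f_{yy},Q_{yy}]+f_{sy}\otimes Q_{sy}-Q_{sy}\otimes f_{sy}=0 .
\end{equation*}
The coefficient of $y$ in the first equation gives $\alpha\gamma'=\alpha'\gamma$. So $(\alpha,\gamma)=k(\alpha',\gamma')$ for some $k$. Here $k\ne0$, because $g(x_0)=ax_0\ne0$. Put
\begin{equation*}
U=\omega-k\omega',\qquad V=\phi-k\phi',\qquad \delta=k(p-q)\ne0,\qquad \Lambda=\gamma'^2-\alpha'\phi' .
\end{equation*}
Now take the coefficients of $\nabla w$ and $vy$ in the first equation. In the second, take the part of degree $d+1$, which is a multiple of $y\otimes\nabla w-\nabla w\otimes y$. The omitted terms do not contribute. Using $H_wy=d\,\nabla w$, we obtain
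\begin{align}
\big((p-d)\alpha'+d\gamma'\big)U&=-\delta\alpha'\omega',\label{eq:t1}\\
\big((p-3)\alpha'+3\gamma'\big)V&=\delta\Lambda,\label{eq:t2}\\
d\,(V\omega'-U\phi')&=\gamma'\big((p-d)U+\delta\omega'\big).\label{eq:t3}
\end{align}

\emph{Step 3: $\alpha'\ne0$ and $\Lambda=0$.} If $\alpha'=0$, then $\gamma'\ne0$, and the three equations give $U=0$, $3V=\delta\gamma'$, and $dV=\delta\gamma'$. This is impossible, since $d\ne3$. So $\alpha'\ne0$, and equation \eqref{eq:t1} gives $U\ne0$. Multiply equation \eqref{eq:t3} by $\alpha'$ and use equation \eqref{eq:t1} to get $\alpha'\omega'V+\Lambda U=0$. Multiply this by $\delta$ and use equations \eqref{eq:t1} and \eqref{eq:t2} to get
\begin{equation*}
(d-3)(\alpha'-\gamma')\,UV=0 .
\end{equation*}
Hence $V=0$, and $\Lambda=0$ by equation \eqref{eq:t2}.

\emph{Step 4: conclusion.} By equation \eqref{eq:commute}, Step 3 also applies to the pair $(P_p,t)$. So the coefficients of $t$ satisfy $\alpha'\ne0$ and $\Lambda=0$. Adding $c\,(1,1,1)$ to the triple $(\alpha',\gamma',\phi')$ of $t$ changes $\Lambda$ to
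\begin{equation*}
c\,(2\gamma'-\alpha'-\phi')=-c\,(\alpha'-\gamma')^2/\alpha' .
\end{equation*}
This vanishes only for $c=0$. Hence $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i) in type E]
The hypotheses imply $p>q$. By equation \eqref{eq:bq}, $H_f\nabla t=Bg$ for some $B\in\cE_{q-1}$. By equation \eqref{eq:RS},
\begin{equation*}
B=c_0H_t+c_1\rho^{m-1}+c_2\rho^{m-2}\,x\otimes x ,
\end{equation*}
where the last two terms are absent for $E_6$. Pairing with $x$ shows that the field $(p-c_0q)\nabla t-(c_1+c_2)\rho^{m-1}x$ is orthogonal to $g$. It has degree $q<p$, so it vanishes. Thus $c_0=p/q$ and $c_2=-c_1$, and
\begin{equation*}
qH_f\nabla t-pH_tg=qc_1\,\rho^{m-2}\big(\rho g-\ip xg\,x\big).
\end{equation*}
Direct differentiation gives
\begin{equation*}
qH_f\nabla\rho^m-pH_{\rho^m}\,g=2mp(q-1)\,\rho^{m-2}\big(\rho g-\ip xg\,x\big).
\end{equation*}
So $qH_f\nabla Q=pH_Qg$, with $Q=t$ for $E_6$, and with $Q=t+\mu\rho^m$ for a suitable $\mu$ otherwise. By equation \eqref{eq:commute} and Lemma~\ref{lem:flat}, $[H_f,H_t]=0$. Lemma~\ref{lem:commutant} and (F2) complete the proof.
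\end{proof}

\section{Syzygies below the Koszul degree}\label{sec:all}

Let $\fg$ be simply laced, $\gcd(p,h)=1$, and $P=P_p$. We take $u_i=t_i$. Theorem~\ref{thm:D} will follow from the next statement.

\begin{proposition}\label{prop:low}
Every $\theta\in D$ of degree less than $p$ has the form $[M,a(M)]+\sum_ic_i\nabla t_i$, with $a\in S\otimes\fg$ and $c_i\in S$.
\end{proposition}

We use Dixmier's theorem \cite{Dixmier}: a polynomial vector field on $\fg$ that annihilates $A$ has the form $[M,a(M)]$. Let $\Gamma=(\ip{\nabla t_i}{\nabla t_j})$. Its determinant is the discriminant $\Delta$, which is irreducible in $A$ because all roots are conjugate. For a vector field $\theta$, write $\theta(\mathbf t)=(\theta(t_1),\dots,\theta(t_r))$. It suffices to show that $\theta(\mathbf t)\in\Gamma S^r$.

\subsection{The regular nilpotent orbit}

For $p>h$, put $\fp=(\partial P/\partial t_1,\dots,\partial P/\partial t_r)\subset A$. This ideal has finite colength, and it is generated in degrees at least $p+1-h$.

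\begin{lemma}\label{lem:regular}
If $p>h$ and $\theta\in D$, then $\theta(\mathbf t)\in\Gamma S^r+\fp S^r$.
\end{lemma}

\begin{proof}
We first show that every derivation of $\bar A=A/\fp$ is induced by an element of $\cV$. Let $g^-$, $J^-$, and $L^-$ be the Cartan gradient, Jacobian ideal, and Milnor algebra of $P^-$. By (F3), $\fp$ is generated by the invariants $\ip{\nabla t_i}{g^-}$. So $\fp=(J^-)^W$ and $\bar A=(L^-)^W$. The algebra $L^-$ is a complete intersection by Lemma~\ref{lem:isolated}.

Identify $\Omega^1_A$ with $\cV$ by the gradient. By equation \eqref{eq:pairing}, $\nabla\ip{\nabla t_i}{g^-}$ is a nonzero multiple of $H_{t_i}g^-$. Also $\cN g^-=\fp\cV$. Equation \eqref{eq:RS} then gives
\begin{equation*}
\Omega^1_{\bar A}=\cV/\cE g^-=(L^-\otimes\fh)^W .
\end{equation*}
(In type A, an identification of this kind is due to Gorsky \cite{Gorsky}.) The residue of $L^-$ is $W$-invariant. It therefore gives perfect pairings on $\bar A$ and on $\Omega^1_{\bar A}$. By the first, composition with $\Res$ embeds $\Hom_{\bar A}(\Omega^1_{\bar A},\bar A)$ in the linear dual of $\Omega^1_{\bar A}$. By the second, the homomorphisms $\ip\eta\cdot$ with $\eta\in\cV$ already fill this dual. This proves the claim.

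By Kostant's theorems \cite{Kostant}, $S$ is free over $A$, the ideal $A_+S$ is prime, and the $\nabla t_i$ are linearly independent at regular elements. The first two facts show that $\fp S$ is primary to $A_+S$. The third shows that $I\subseteq\fp S$ is an equality after localizing at $A_+S$. So for $\phi\in\fp S$ there is $\phi'\notin A_+S$ with $\phi'\phi\in I$. Applying $\theta$ gives $\phi'\theta(\phi)\in\fp S$. Hence $\theta$ preserves $\fp S$.

Expand $\theta(\mathbf t)$ in an $A$-basis of $S$. Each coefficient is a derivation of $A$ preserving $\fp$, so by the claim it lies in $\Gamma A^r+\fp A^r$.
\end{proof}

\subsection{The irregular locus in a Borel subalgebra}

Let $\vartheta$ be the highest root, $\fn$ the sum of the positive root spaces, and $N$ the corresponding unipotent group. Put $\fb_0=\fh_\vartheta\oplus\fn$. The group $N$ preserves $\fb_0$ and fixes $E_\vartheta$, and $G\fb_0$ is the hypersurface $\{\Delta=0\}$. We regard functions on $\fh_\vartheta$ as functions on $\fb_0$. The following lemma is in the spirit of Broer's description of the subregular ideal \cite{Broer}.

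\begin{lemma}\label{lem:psi}
There are homogeneous $\xi_j\in\C[\fh_\vartheta]$ of degrees $e_r-e_j$, with $\xi_r=1$, such that
\begin{equation}\label{eq:psi}
\sum_j\xi_j\nabla t_j=\psi\,E_\vartheta\qquad\text{on }\fb_0 .
\end{equation}
Here $\psi$ is an irreducible polynomial of degree $h-1$. Its zero set is the closure of $N\fh_\vartheta$, and $\psi|_\fn\ne0$.
\end{lemma}

\begin{proof}
Among the positive roots other than $\vartheta$, exactly $2h-4$ are not orthogonal to $\vartheta$, and they occur in pairs $\{\beta,\vartheta-\beta\}$. So the mirrors cut out $|\Phi^+|-h+1$ hyperplanes in $\fh_\vartheta$. The fields $\nabla t_j$ on $\fh_\vartheta$ are tangent to all of these hyperplanes, and they form an $(r-1)\times r$ matrix of generic rank $r-1$. Each maximal minor is divisible by the product of the equations of the hyperplanes. The signed quotients $\xi_j$ have degrees $e_r-e_j$, and $\sum_j\xi_j\nabla t_j=0$ on $\fh_\vartheta$.

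The vector $(\partial\Delta/\partial t_j)$ satisfies the same relation on $\fh_\vartheta$. The irreducible polynomial $\Delta$ involves $t_r$, since it is nonzero on a regular eigenvector of a Coxeter element, where $t_1,\dots,t_{r-1}$ vanish. So $\partial\Delta/\partial t_r$ is not identically zero on $\fh_\vartheta$. Hence the constant $\xi_r$ is nonzero, and we scale it to $1$.

For generic $y\in\fh_\vartheta$, every element of $y+\fn$ is $N$-conjugate to some $y+cE_\vartheta$. At such a point the left side of equation \eqref{eq:psi} lies in $\fh\oplus\C E_\vartheta$, and its $\fh$-component is zero. Since $N$ fixes $E_\vartheta$, this proves equation \eqref{eq:psi}. It also shows that $\psi$ vanishes on $N\fh_\vartheta$, whose closure is a hypersurface in $\fb_0$.

The $\nabla t_j$ are independent at regular elements. So $\psi$ is nonzero at regular nilpotent elements, and at $y+E_\vartheta$ for generic $y$. Under the maximal torus, $\psi$ has the same weight as the coordinate $x_\vartheta$ of $E_\vartheta$. Therefore $\psi=\psi_1x_\vartheta+\psi_0$, where $0\ne\psi_1\in\C[\fh_\vartheta]$ and $\psi_0$ does not involve $x_\vartheta$. In any factorization of $\psi$, one factor divides $\psi_1$. That factor is homogeneous and does not vanish on $\fn$, so it is constant. Thus $\psi$ is irreducible, and its zero set is the closure of $N\fh_\vartheta$.
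\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $\theta\in D$ be homogeneous of degree less than $p$, and put $\theta_\vartheta=\ip\theta{E_\vartheta}|_{\fb_0}$. We claim that $\theta_\vartheta=0$.

The ideal $J_\vartheta$ is generated in degree $p$. So Lemma~\ref{lem:root} shows that $\theta_\vartheta$ vanishes on $\fh_\vartheta$. The same holds for each $N$-translate of $\theta$, and $N$ fixes $E_\vartheta$. Hence $\theta_\vartheta$ vanishes on $N\fh_\vartheta$. By Lemma~\ref{lem:psi},
\begin{equation*}
\theta_\vartheta=\psi\,\eta,\qquad \deg\eta\le p-h .
\end{equation*}
If $p<h$, this proves the claim. Suppose that $p>h$. Equation \eqref{eq:psi} gives
\begin{equation}\label{eq:xi}
\xi^T\Gamma=0,\qquad \xi^T\theta(\mathbf t)=\psi\,\theta_\vartheta\qquad\text{on }\fb_0 .
\end{equation}
So $\psi^2\eta\in\fp\,\C[\fb_0]$ by Lemma~\ref{lem:regular}. The quotient $\C[\fb_0]/\fp\,\C[\fb_0]$ is a polynomial ring in the coordinates of $\fn$ over a local Artinian ring. Since $\psi|_\fn\ne0$, some coefficient of $\psi$ is a unit, so $\psi$ is a nonzerodivisor in this quotient. Hence $\eta\in\fp\,\C[\fb_0]$. This ideal is zero in degrees at most $p-h$, so $\eta=0$, and the claim follows.

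Equation \eqref{eq:xi} holds for all $p$. Its first part shows that, at each point of $\fb_0$, the adjugate $\Gamma^{\rm adj}$ of the symmetric matrix $\Gamma$ is a multiple of $\xi\xi^T$. Its second part and the claim then give $\Gamma^{\rm adj}\theta(\mathbf t)=0$ on $\fb_0$. This applies to every $G$-translate of $\theta$, so $\Gamma^{\rm adj}\theta(\mathbf t)$ vanishes on $\{\Delta=0\}$. The polynomial $\Delta$ is squarefree in $S$, because the adjoint quotient map is flat with reduced fibers \cite{Kostant}. Therefore $\theta(\mathbf t)=\Gamma c$ with $c\in S^r$. The field $\theta-\sum_ic_i\nabla t_i$ annihilates $A$, and Dixmier's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
A syzygy of jet degree zero and intrinsic degree less than $2p$ is a field $\theta$ of degree less than $p$ with $\theta(P)=0$. On each Cartan subalgebra, its Cartan component is a relation of degree less than $p$ among the components of $g$, so it vanishes. Hence $\theta$ annihilates $A$, and $\theta=[M,a(M)]$. In this range the syzygies are thus generated by one copy of $\fg$, in bidegree $(p+1,0)$.

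By Proposition~\ref{prop:low}, the space $(D/\fm D)_e$ with $e<p$ is spanned by the $\nabla t_i$ with $e_i=e$, together with the fields $[M,a]$, $a\in\fg$, when $e=1$. The latter are minimal, since $D_0=0$. The former are linearly independent by Theorem~\ref{thm:A}, because $[P]\cM_+$ is zero in degrees below $p$. Lemma~\ref{lem:translate} completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Syzygies and the choice of scheme}

Proposition~\ref{prop:rigid} characterizes twisted periods without reference to flat coordinates or to a chosen partner: among potentials, they are those whose critical scheme is preserved by every invariant vector field. Lemma~\ref{lem:subalgebra} explains why so few Betti numbers are needed to test this. The number of tests is at most the embedding dimension of $\cM$, which in types ADE is the corank of the Kleinian singularity. The type D ambiguity of \cite{Kang} arises because the quartic invariant supplies only the generator $\sigma$. The family that survives this test consists of Dunkl potentials of type B, and the Pfaffian supplies the missing generator.

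Coordinates and equations of jet degree at least two cannot occur in a syzygy of jet degree at most one. All four theorems therefore hold unchanged for the higher jet schemes and for the arc space. They do not determine the Hilbert series of the arc space, which can differ from the character of the vertex algebra \cite{AD}.

\subsection{Open questions}

Theorem~\ref{thm:A} has no restriction on the degree but concerns invariant syzygies. Theorem~\ref{thm:D} covers all representations but stops below the Koszul degree. The natural common extension is that, for $P=P_p$,
\begin{equation*}
D=[M,S\otimes\fg]+\sum_iS\,\nabla t_i+I\otimes\fg .
\end{equation*}
In other words, the derivations of $R_P$ would be generated by $\fg$ and the flat gradients. We have proved this for the invariant part of $D$ and in degrees less than $p$, but not in general. We have also not determined the syzygies of jet degree two or more.

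\end{document}
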